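\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\B}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\diam}{diam}

\title{Ahlfors regular sets with no common Lipschitz image}
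\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an Ahlfors $1$-regular compact set in the plane whose image under every real valued Lipschitz function has measure zero. More generally, for every $d\ge 1$ we find a $d$-regular set in $\R^{d+1}$ that has no Lipschitz map onto $[0,1]^d$.

No other target can take the place of the cube. For every real $0<s<n$ we construct continuum many $s$-regular sets in $\R^n$ such that no two of them have a common Lipschitz image of positive $s$-dimensional Hausdorff measure, in any metric space. In contrast, by a theorem of Balka and Keleti, every compact metric space of upper box dimension less than $s$ is a Lipschitz image of a subset of each of them. Together with G\'asp\'ar's solution of Laczkovich's problem, this shows that the $s$-regular subsets of $\R^n$ have a common Lipschitz image of positive $s$-dimensional measure if and only if $s=n$.
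\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz map cannot raise the Hausdorff dimension $\hdim$, and it takes sets of zero $s$-dimensional Hausdorff measure $\iH^s$ to such sets. Several theorems say that size is almost the only obstruction to mapping one set onto another. Keleti, M\'ath\'e and Zindulka \cite{KMZ}, using the ultrametric subsets of Mendel and Naor \cite{MN}, showed that a compact metric space of Hausdorff dimension greater than $d$ has a Lipschitz map onto $[0,1]^d$. Balka and Keleti \cite{BK} replaced the cube by an arbitrary target. We write $\ubdim$ for the upper box dimension.

\begin{theorem}[Balka--Keleti, 2024]\label{t:BK}
If $A$ and $B$ are compact metric spaces and $\hdim A>\ubdim B$, then $B$ is a Lipschitz image of a compact subset of $A$.
\end{theorem}

Equal dimensions are much harder. The central problem here, posed by Laczkovich in 1991, was recently solved by G\'asp\'ar \cite[Theorem~1.4]{G1}.

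\begin{theorem}[G\'asp\'ar, 2026]\label{t:G}
Every measurable subset of $\R^n$ with positive Lebesgue measure has a Lipschitz map onto $[0,1]^n$.
\end{theorem}

The natural class in which to look for analogues of Theorem~\ref{t:G} is that of the (Ahlfors) \emph{$s$-regular} sets. These are the compact sets in which every ball of radius $r$, up to the diameter, has $\iH^s$-measure comparable to $r^s$. They all have the same size at every location and scale, and their Hausdorff, box and Assouad dimensions are all $s$.

\begin{question}\label{q:main}
(a) Does every $d$-regular subset of a Euclidean space have a Lipschitz map onto $[0,1]^d$?

(b) For which $0<s\le n$ is there any space $B$ with $\iH^s(B)>0$ that is a Lipschitz image of a subset of every $s$-regular set in $\R^n$?
\end{question}

We answer both parts. The systematic study of Lipschitz maps with image of positive measure between regular spaces of the same dimension goes back to the book of David and Semmes \cite{DS}, where the relation is called `looking down'.

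\subsection{Lipschitz maps onto cubes}

Vitu\v{s}kin, Ivanov and Melnikov \cite{VIM} found a planar compact set of positive length with no Lipschitz map onto a segment; see \cite{K} for a detailed account. To our knowledge no regular example was known for $d=1$, even among metric spaces. In higher dimensions there are non-Euclidean ones: by Pansu's differentiability theorem \cite{Pa}, the Lipschitz images in $\R^4$ of the $4$-dimensional Heisenberg group are null.

There are reasons to expect a positive answer for $d=1$. It is positive for sets containing a non-degenerate continuum. At the other extreme, it is positive for regular sets that are bilipschitz equivalent to ultrametric spaces, such as the four-corner Cantor set \cite[Theorem~2.1, Lemma~2.3]{KMZ}. Bate \cite{Ba} proved that a \emph{typical} $1$-Lipschitz function maps a purely unrectifiable $1$-regular set to a null set, but as the four-corner set shows, this leaves room for exceptional functions. Our first result gives a regular set for which there are no exceptions.

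\begin{theorem}\label{t:cube}
There is a $1$-regular set $K\su\R^2$ such that $f(K)$ has Lebesgue measure zero for every Lipschitz function $f\colon K\to\R$.

Moreover, for every $d\ge 1$, all Lipschitz images in $\R^d$ of the $d$-regular set $K\times[0,1]^{d-1}\su\R^{d+1}$ have Lebesgue measure zero.
\end{theorem}

The proof shows that every Lipschitz image of $K\times[0,1]^{d-1}$, in any metric space, is purely $d$-unrectifiable.

\subsection{Common Lipschitz images}

To treat all targets at once we use the following notion. The name is borrowed from Furstenberg's disjointness \cite{Fu}, although the closer analogue in ergodic theory is the absence of a common factor.

\begin{defi}
Two $s$-regular spaces $A$ and $B$ are \emph{Lipschitz disjoint} if $\iH^s(Z)=0$ for every metric space $Z$ that is a Lipschitz image of a subset of $A$ and also of a subset of $B$.
\end{defi}

The next theorem is the main result of the paper.

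\begin{theorem}\label{t:main}
Let $n$ be a positive integer and let $0<s<n$. There are continuum many pairwise Lipschitz disjoint $s$-regular sets in $\R^n$. If $s$ is an integer, then one of them can be chosen to be an $s$-dimensional cube.
\end{theorem}

By Theorem~\ref{t:BK}, subsets of these sets do have common Lipschitz images of every dimension less than $s$. We obtain the following answer to Question~\ref{q:main}~(b).

\begin{cor}\label{c:dichotomy}
For $0<s\le n$ the following are equivalent.
\begin{enumerate}[(i)]
\item $s=n$.
\item Some compact metric space of positive $\iH^s$-measure is a Lipschitz image of every $s$-regular set in $\R^n$.
\item There is a family of fewer than continuum many metric spaces of positive $\iH^s$-measure such that every $s$-regular set in $\R^n$ has a subset with a Lipschitz map onto one of them.
\item No two $s$-regular sets in $\R^n$ are Lipschitz disjoint.
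\end{enumerate}
\end{cor}

Indeed, (i) implies (ii) by Theorem~\ref{t:G}, and (ii) implies (iii) and (iv). If $s<n$, then (iii) and (iv) fail by Theorem~\ref{t:main}, since a space of positive measure can serve at most one of the sets given there.

\subsection{Homogeneous self-similar sets}

Let $A$ and $B$ be self-similar sets of the same dimension with the strong separation condition. Suppose that one of them is homogeneous, that is, its similarity ratios are equal. Then a Lipschitz map of $A$ onto $B$ exists only if $A$ and $B$ are bilipschitz equivalent. This was proved in \cite{BK} for homogeneous $A$ and by Ruan and Xiao \cite{RX} for homogeneous $B$. It fails without homogeneity \cite{RX,G2}. When both sets are homogeneous and their dimension is less than $1$, we show that even a common image in a third space forces equivalence.

\begin{theorem}\label{t:ssc}
Let $A$ and $B$ be homogeneous self-similar sets with the strong separation condition, of the same dimension $0<t<1$, and let $k\ge 0$. Then $A\times[0,1]^k$ and $B\times[0,1]^k$ are Lipschitz disjoint if and only if $A$ and $B$ are not bilipschitz equivalent.
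\end{theorem}

The assumption $t<1$ cannot be dropped. For $t\ge 1$, by \cite[Theorem~2.1, Lemma~2.3]{KMZ}, both $A$ and $B$ have Lipschitz maps onto $[0,1]$ with the metric $|x-y|^{1/t}$, and this space is $t$-regular.

\subsection{Structure of the paper}

Section~\ref{s:prel} fixes the notation and records two standard lemmas. In Section~\ref{s:K} we construct the set $K$. In Section~\ref{s:product} we show that multiplying by a segment preserves Lipschitz disjointness, which gives Theorem~\ref{t:cube}. Section~\ref{s:cells} describes what a common image implies for small pieces of the two spaces. We apply this in Section~\ref{s:Cantor} to prove Theorem~\ref{t:ssc} and the non-integer case of Theorem~\ref{t:main}, and in Section~\ref{s:integer} to prove the integer case. Section~\ref{s:questions} lists what remains open.

\section{Preliminaries}\label{s:prel}

We write $\B(x,r)$ for a closed ball, $\iL$ for Lebesgue measure on $\R$, $\iH^s_\infty$ for Hausdorff content, $\mu|_E$ for the restriction of a measure and $f_*\mu$ for its image. Products carry the maximum metric, and $\N=\{1,2,\ldots\}$.

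A compact metric space $X$ with more than one point is \emph{$s$-regular} if there are a Borel measure $\mu$ on $X$ and a constant $C$ with
\begin{equation*}
r^s/C\le\mu(\B(x,r))\le Cr^s\qquad(x\in X,\ 0<r\le\diam X).
\end{equation*}
Then $\mu$ is comparable to $\iH^s$, and $X$ can be covered by $O(r^{-s})$ sets of diameter at most $r$ as $r\to0$; see \cite[Chapter~8]{He}. The product of $X$ with a compact interval is $(s+1)$-regular, with measure $\mu\times\iL$.

A finite Borel measure $\nu$ is \emph{$s$-Frostman} if $\nu(\B(z,r))\le Cr^s$ for some $C$ and all $z$ and $r$. It is enough to check this for small $r$. For such a measure $\nu(S)\le C\iH^s_\infty(S)$ for every Borel set $S$.

Separable metric spaces embed isometrically into $\ell^\infty$, and Lipschitz maps into $\ell^\infty$ can be extended coordinatewise with the same constant. Hence two $s$-regular spaces $A$ and $B$ are Lipschitz disjoint if and only if
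\begin{equation*}
\iH^s(f(A)\cap g(B))=0\quad\text{for all Lipschitz maps } f\colon A\to\ell^\infty,\ g\colon B\to\ell^\infty.
\end{equation*}

\begin{lemma}\label{l:Frostman}
Let $X$ be a compact subset of an $s$-regular space with measure $\mu$. Let $f\colon X\to\ell^\infty$ be Lipschitz, and let $Z\su f(X)$ be compact with $\iH^s(Z)>0$.
\begin{enumerate}[(i)]
\item There is a non-zero $s$-Frostman measure on $Z$, and every such measure is absolutely continuous with respect to $f_*(\mu|_X)$.
\item There is a Borel set $E\su f^{-1}(Z)$ with $\mu(E)>0$ such that $f_*(\mu|_E)$ is $s$-Frostman.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of such a measure $\nu$ is Frostman's lemma for compact metric spaces, see \cite{Ho} or \cite[Theorem~8.17]{Ma}. If $S\su Z$ is Borel and $\mu(f^{-1}(S))=0$, then $\iH^s(f^{-1}(S))=0$, so $\iH^s(S)=0$ and $\nu(S)=0$. This proves (i).

Let $\varphi$ be the density of $\nu$ with respect to $f_*(\mu|_X)$. Choose $c>0$ such that $Z'=Z\cap\{\varphi\ge c\}$ has positive $\nu$-measure, and put $E=f^{-1}(Z')$. Then $\mu(E)>0$ and $f_*(\mu|_E)\le\nu/c$.
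\end{proof}

\begin{defi}
Let $(X,\mu)$ be $s$-regular and let $r_i\to0$. A \emph{grid at the scales $r_i$} is a sequence of finite covers of $X$ by compact sets, called \emph{cells}, with the following properties. Distinct cells of the same cover meet in a $\mu$-null set, and for some constant $D$ the cells of the $i$th cover have diameter at most $Dr_i$ and measure at least $r_i^s/D$. A cell $a$ is \emph{heavy} for a Borel set $E$ if $\mu(a\cap E)\ge\mu(a)/2$.
\end{defi}

\begin{lemma}\label{l:heavy}
Let $E_i$ be the union of the cells of the $i$th cover that are heavy for $E$. Then $\mu(E\sd E_i)\to0$. If $\mu(E)>0$, then one can choose a cell $a_i$ from the $i$th cover so that $\mu(a_i\cap E)/\mu(a_i)\to1$.
\end{lemma}

\begin{proof}
Let $u_i$ be obtained by averaging $\mathbf 1_E$ over each cell of the $i$th cover. Approximating $\mathbf 1_E$ by continuous functions shows that $u_i\to\mathbf 1_E$ in $L^1(\mu)$. Since $|u_i-\mathbf 1_E|\ge1/2$ almost everywhere on $E\sd E_i$, the first claim follows. The second follows from $\mu(E\cap E_i)/\mu(E_i)\to1$.
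\end{proof}

\section{A regular set whose real Lipschitz images are null}\label{s:K}

If a Lipschitz function maps a $1$-regular set onto a set of positive measure, then by Lemma~\ref{l:Frostman} it maps part of the length measure to a measure with bounded density. We construct trees, regular with a uniform constant, on which the density must be large somewhere. Then we make each of them appear at infinitely many scales around every point of $K$.

The trees are continuous relatives of the graphs with bounded local density and large bandwidth, for which see \cite{CS}. The idea of forcing the images of segments to overlap is already present in \cite{VIM}.

\subsection{The trees}

In this subsection we identify $\R^2$ with $\mathbb C$. Fix $m\in\N$, and put $M=4m$ and $\eps=1/(8M)$. Define
\begin{equation*}
T_0=[0,1],\qquad T_{k+1}=T_0\cup\bigcup_{p=1}^{M}\Bigl(\frac pM+\mathrm i\eps T_k\Bigr).
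\end{equation*}
We call $T_0$ the \emph{trunk} of $T_{k+1}$, and the $M$ copies of $T_k$ its \emph{branches}. By induction $T_k\su\B(0,2)$. So the branches lie in the discs $\B(p/M,2\eps)$, which are at distance at least $4\eps$ from each other and lie in the half-plane $\operatorname{Re}z\ge6\eps$. In particular $T_k\sm\{0\}$ lies in the open right half-plane, so each branch meets the trunk in a single point. Thus $T_k$ is a tree made of finitely many segments. Since $M\eps=1/8$, we have $1\le\iH^1(T_k)\le2$.

\begin{lemma}\label{l:treegrowth}
For all $k$, $x$ and $r$ we have $\iH^1(T_k\cap\B(x,r))\le8r$.
\end{lemma}

\begin{proof}
The ball meets at most $2(r+2\eps)M+1$ branches, each of length at most $2\eps$. Hence for every $k$,
\begin{equation}\label{e:large}
\iH^1(T_k\cap\B(x,r))\le2r+\frac{r+2\eps}{2}+2\eps\le6r\qquad\text{if } r\ge\eps.
\end{equation}
For $r<\eps$ we use induction on $k$, the case $k=0$ being clear. Now the ball meets at most one branch. If it misses the trunk, we apply the induction hypothesis to this branch. Suppose that it meets the trunk. If $r\ge\eps^2$, then \eqref{e:large} applied to the branch gives the bound $2r+6r$. If $r<\eps^2$, then the ball lies below height $2\eps^2$, while the branches of the branch lie at height at least $6\eps^2$. So the ball meets at most two segments, and we get the bound $4r$.
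\end{proof}

\begin{lemma}\label{l:treeoverlap}
No $1$-Lipschitz function $f\colon T_m\to\R$ satisfies $f_*(\iH^1|_{T_m})\le m\iL$. The same holds for every similar copy of $T_m$.
\end{lemma}

\begin{proof}
Scaling the domain and the range by the same factor preserves both conditions on $f$, so the second statement follows from the first.

We prove the following by induction on $k$. If $f\colon T_k\to\R$ is $1$-Lipschitz and $f_*(\iH^1|_{T_k})\le m\iL$, then $f_*(\iH^1|_{T_k})\ge(k+1)\iL$ on some non-degenerate interval $J\su f(T_k)$. For $k=m$ this is a contradiction.

The set $J_0=f(T_0)$ is an interval, and its length is at least $1/m$ by the assumed upper bound. As $f$ is $1$-Lipschitz, $f_*(\iH^1|_{T_0})\ge\iL$ on $J_0$. This settles $k=0$.

Let $k\ge1$. Take $x\in T_0$ such that $f(x)$ is the midpoint of $J_0$, and take $p$ with $|x-p/M|\le1/M$. Every point of the $p$th branch $T'$ is within distance $1/M+2\eps<1/(2m)$ of $x$, so $f(T')\su J_0$. By the induction hypothesis and scaling, $f_*(\iH^1|_{T'})\ge k\iL$ on a non-degenerate interval $J\su f(T')$. Adding the contribution of the trunk gives $(k+1)\iL$ on $J$.
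\end{proof}

Let $S_m$ be the copy of $T_m$ scaled by $1/8$ and translated by $(1/2,1/2)$. Then $S_m\su[1/4,3/4]^2$ and $1/8\le\iH^1(S_m)\le1/4$. Let $\tau_m$ be length measure on $S_m$, normalized to have mass $1$. By Lemma~\ref{l:treegrowth},
\begin{equation}\label{e:tau}
\tau_m(\B(x,r))\le64r\qquad\text{for all } m,\ x,\ r.
\end{equation}

\subsection{Patterns}

We replace $\tau_m$ by exactly $N$ non-overlapping squares of side $1/N$, each of mass $1/N$. This is what prevents the regularity constants from accumulating when we iterate.

\begin{lemma}\label{l:pattern}
There is an absolute constant $C_0$ with the following property. For all integers $m\ge0$ and $N\ge2000$ one can choose a family $\iP(m,N)$ of $N$ distinct closed squares from the $N\times N$ subdivision of $[0,1]^2$ such that:
\begin{enumerate}[(i)]
\item a ball of radius $r\ge1/N$ contains at most $C_0Nr$ of their centres;
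\item a ball of radius $r\in[1/N,1]$ around one of the centres contains at least $Nr/C_0$ centres;
\item at most two of the squares meet the boundary of $[0,1]^2$;
\item $\iP(0,N)$ is a horizontal row;
\item if $m\ge1$ is fixed and $\sigma_N$ is a probability measure giving mass $1/N$ to the interior of each square of $\iP(m,N)$, then $\sigma_N\to\tau_m$ weakly as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ take the second row from the bottom.

Let $m\ge1$. Let $\gamma\colon[0,1]\to S_m$ be a walk with constant speed that traverses each edge of the tree twice. Then $\gamma$ is $1$-Lipschitz and $\gamma_*\iL=\tau_m$. Put $x_p=\gamma(p/N)$ for $1\le p\le N$. If $r\ge1/N$ and $x_p\in\B(x,r)$, then $\gamma$ maps $[(p-1)/N,p/N]$ into $\B(x,2r)$. So \eqref{e:tau} gives
\begin{equation}\label{e:count}
\#\{p: x_p\in\B(x,r)\}\le128Nr\qquad(r\ge1/N).
\end{equation}

Put $R=300$. For $p=1,\ldots,N$ in turn, choose a square not used before whose centre $y_p$ satisfies $|y_p-x_p|\le R/N$. This is possible. Indeed, $\B(x_p,R/N)$ contains at least $R^2$ centres. Those already used belong to points $x_{p'}\in\B(x_p,2R/N)$, so by \eqref{e:count} their number is at most $256R<R^2$. Since $N\ge2000$, none of the chosen squares meets the boundary of $[0,1]^2$.

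Property (i) follows from \eqref{e:count} with radius $(R+1)r$. As $|y_p-y_{p'}|\le(2R+|p-p'|)/N$, the ball in (ii) contains at least $\max\{1,Nr-2R\}\ge Nr/(2R+1)$ centres. Finally, the $p$th square lies within distance $(R+1)/N$ of $\gamma(p/N)$, which gives (v).
\end{proof}

Let $\omega=((m_j,N_j))_{j\ge1}$ be any sequence with $m_j\ge0$ and $N_j\ge2000$. The only square of level $0$ is $[0,1]^2$. The squares of level $j$ are obtained by putting a homothetic copy of $\iP(m_j,N_j)$ in every square of level $j-1$. They have side
\begin{equation*}
\ell_j=(N_1\cdots N_j)^{-1},
\end{equation*}
and there are $1/\ell_j$ of them. Let $K(\omega)$ be the set of points that lie in a square of every level. Let $\mu$ be the distribution of the point obtained by choosing a child square uniformly at random at each step.

By Lemma~\ref{l:pattern}~(iii), this point almost surely avoids the boundaries of the chosen squares. So the interior of every square of level $j$ has measure $\ell_j$. The \emph{cell} of a square is the compact part of $K(\omega)$ obtained by continuing the construction inside that square.

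\begin{lemma}\label{l:regular}
The set $K(\omega)$ is $1$-regular with measure $\mu$, and its cells form a grid at the scales $\ell_j$.
\end{lemma}

\begin{proof}
Let $x\in K(\omega)$ and $\ell_j\le r\le\ell_{j-1}$. The ball $\B(x,r)$ meets at most $16$ squares of level $j-1$. A square of level $j$ that meets it has its centre in $\B(x,2r)$. By Lemma~\ref{l:pattern}~(i), each square of level $j-1$ contains at most $2C_0r/\ell_j$ such squares. Hence $\mu(\B(x,r))\le32C_0r$.

Let $y$ be the centre of a square of level $j$ containing $x$. By Lemma~\ref{l:pattern}~(ii), at least $r/(C_0\ell_j)$ squares of level $j$ have their centres in $\B(y,r)$, and they lie in $\B(x,3r)$. Hence $\mu(\B(x,3r))\ge r/C_0$. The statement about the cells is clear.
\end{proof}

\subsection{The set \texorpdfstring{$K$}{K}}

Fix a sequence $(m_j)$ of positive integers in which every positive integer occurs infinitely often, and let $N_j=2000+j$. From now on $m_j$, $N_j$ and $\ell_j$ refer to this choice, and $K$ is the corresponding set $K(\omega)$.

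\begin{prop}\label{p:K}
Every Lipschitz function $f\colon K\to\R$ satisfies $\iL(f(K))=0$. Moreover, $K$ and $[0,1]$ are Lipschitz disjoint.
\end{prop}

\begin{proof}
Suppose that $\iL(f(K))>0$. We may assume that $f$ is $1$-Lipschitz and defined on $\R^2$. A $1$-Frostman measure on $\R$ has bounded density. So by Lemma~\ref{l:Frostman}~(ii) there are a Borel set $E\su K$ and $m\in\N$ with
\begin{equation*}
\mu(E)>0\quad\text{and}\quad f_*(\mu|_E)\le m\iL.
\end{equation*}
By Lemma~\ref{l:heavy} there are squares $Q_j$ of level $j$ with $\mu(E\cap Q_j)/\ell_j\to1$. Let $h_j$ be the homothety of ratio $\ell_j$ taking $[0,1]^2$ onto $Q_j$, and put
\begin{equation*}
f_j=\frac{f\circ h_j-f(h_j(0))}{\ell_j},\qquad \mu_j=\frac1{\ell_j}(h_j^{-1})_*(\mu|_{E\cap Q_j}).
\end{equation*}
Then $f_j$ is $1$-Lipschitz, $f_j(0)=0$ and $(f_j)_*\mu_j\le m\iL$.

Let $j\to\infty$ through the indices with $m_{j+1}=m$. The measure $\mu_j$ differs by $o(1)$ in total variation from a probability measure giving mass $1/N_{j+1}$ to the interior of each square of $\iP(m,N_{j+1})$. So $\mu_j\to\tau_m$ weakly, by Lemma~\ref{l:pattern}~(v). Along a subsequence, $f_j$ converges uniformly on $[0,1]^2$ to a $1$-Lipschitz function $F$. It follows that $F_*\tau_m\le m\iL$. Since $\iH^1|_{S_m}\le\tau_m$, this contradicts Lemma~\ref{l:treeoverlap}.

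For the second statement, let $f\colon K\to\ell^\infty$ and $g=(g_1,g_2,\ldots)\colon[0,1]\to\ell^\infty$ be Lipschitz, and suppose that $Z=f(K)\cap g([0,1])$ has positive length. Put $v=\sup_k|g_k'|$. The length of $g$ on an interval $J$ is at most $\int_Jv$, so $\iH^1(g(S))\le\int_Sv$ for every compact $S\su[0,1]$. Hence for some $k$ we have $g_k'\ne0$ on a subset of $g^{-1}(Z)$ of positive measure. By the area formula, the $k$th coordinates of the points of $Z$ form a set of positive measure. This set lies in the image of $K$ under the $k$th coordinate of $f$, which contradicts the first statement.
\end{proof}

\section{Products with a segment, proof of Theorem~\ref{t:cube}}\label{s:product}

To cancel a segment from both spaces, we slice the common image by the level sets of a suitable linear functional. The first two steps below adapt the usual Sard-type lemma and bilipschitz decomposition for metric space valued Lipschitz maps; compare \cite{Ki}.

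\begin{prop}\label{p:product}
If the $t$-regular spaces $A$ and $B$ are Lipschitz disjoint, then so are the $(t+1)$-regular spaces $A\times[0,1]$ and $B\times[0,1]$.
\end{prop}

\begin{proof}
Let $f\colon A\times[0,1]\to\ell^\infty$ and $g\colon B\times[0,1]\to\ell^\infty$ be $L$-Lipschitz, and suppose that their images meet in a set of positive $\iH^{t+1}$-measure. Let $\mu$ be the measure of $A$ and put $\widehat\mu=\mu\times\iL$. Write $f=(f_1,f_2,\ldots)$, and let $\partial$ denote differentiation in the second variable. At $\widehat\mu$-almost every point all the $\partial f_k$ exist, and there we put $v=\sup_k|\partial f_k|\le L$.

\emph{Step 1: $\iH^{t+1}(f(\{v=0\}))=0$.}
For $y<y'$ we have $\|f(a,y')-f(a,y)\|\le\int_y^{y'}v(a,u)\,du$. So by Lebesgue's differentiation theorem, at $\widehat\mu$-almost every point $(a,y)$ of $\{v=0\}$,
\begin{equation*}
\frac1r\sup_{|y'-y|\le r}\|f(a,y')-f(a,y)\|\to0\qquad(r\to0).
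\end{equation*}
Null sets have $\iH^{t+1}$-null images. By Egorov's theorem it is therefore enough to consider a set $S$ on which this convergence is uniform.

Let $0<\eta<1$ and let $r$ be small. Cover $A\times[0,1]$ by $O((\eta r)^{-t}r^{-1})$ products of a set of diameter at most $\eta r$ and an interval of length $r$. The part of $S$ in such a product has image of diameter at most $(L+1)\eta r$. Hence $\iH^{t+1}_\infty(f(S))=O(\eta)$, and we let $\eta\to0$.

\emph{Step 2: the slices.}
Let $\lambda_k$ be independent and uniformly distributed on $[0,2^{-k}]$, and put $h(z)=\sum_k\lambda_kz_k$ for $z\in\ell^\infty$. Then $h$ is $1$-Lipschitz. At any given point where $v>0$, the derivative $\partial(h\circ f)=\sum_k\lambda_k\partial f_k$ is almost surely non-zero. By Fubini's theorem we can fix $h$ such that $\partial(h\circ f)\ne0$ at $\widehat\mu$-almost every point of $\{v>0\}$, and such that the corresponding statement holds for $g$.

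For integers $0\le l<q$, let $P_{q,l}$ be the compact set of those $(a,y)\in A\times[l/q,(l+1)/q]$ for which
\begin{equation*}
|h(f(a,y'))-h(f(a,y))|\ge\frac{|y'-y|}q\qquad\text{whenever } y'\in[0,1],\ |y'-y|\le\frac1q.
\end{equation*}
These sets cover all points where $\partial(h\circ f)$ exists and is non-zero. By Step~1 their images cover $\iH^{t+1}$-almost all of the image of $f$. The same construction applies to $g$. So there are such sets $P$ for $f$ and $P'$ for $g$ with
\begin{equation*}
\iH^{t+1}(Z)>0,\qquad\text{where } Z=f(P)\cap g(P').
\end{equation*}

Put $\Phi(a,y)=(a,h(f(a,y)))$. If $(a,y)$ and $(a',y')$ belong to $P=P_{q,l}$, then
\begin{equation*}
\frac{|y'-y|}q\le|h(f(a,y'))-h(f(a,y))|\le|h(f(a',y'))-h(f(a,y))|+L\,d(a,a').
\end{equation*}
Thus $\Phi|_P$ has a Lipschitz inverse, and $F=f\circ(\Phi|_P)^{-1}$ is Lipschitz on the compact set $\Phi(P)\su A\times\R$, say with constant $L'$. It satisfies $h(F(a,u))=u$. Consequently every slice $Z_u=Z\cap h^{-1}(u)$ is the image of a subset of $A$ under the Lipschitz map $F(\cdot,u)$. In the same way, $Z_u$ is a Lipschitz image of a subset of $B$.

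\emph{Step 3: some slice has positive $\iH^t$-measure.}
By Lemma~\ref{l:Frostman}~(ii) there is a Borel set $E\su F^{-1}(Z)$ with $\widehat\mu(E)>0$ such that $\nu=F_*(\widehat\mu|_E)$ is $(t+1)$-Frostman. By Lebesgue's density theorem and Fubini's theorem, there are $u\in\R$, $r_0>0$ and a Borel set $E'\su A$ with $\mu(E')>0$ such that for all $a\in E'$ we have $(a,u)\in E$ and
\begin{equation*}
\iL(\{y\in[u-r,u+r]:(a,y)\in E\})\ge r\qquad(0<r\le r_0).
\end{equation*}
Let $\nu'$ be the image of $\mu|_{E'}$ under $F(\cdot,u)$. This is a non-zero measure on $Z_u$. Integrating the last inequality over those $a\in E'$ with $F(a,u)\in\B(z,r)$, we get
\begin{equation*}
r\,\nu'(\B(z,r))\le\nu(\B(z,(1+L')r))\le Cr^{t+1}\qquad(0<r\le r_0).
\end{equation*}
So $\nu'$ is $t$-Frostman and $\iH^t(Z_u)>0$. This contradicts the Lipschitz disjointness of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cube}]
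The first part is contained in Lemma~\ref{l:regular} and Proposition~\ref{p:K}. By Propositions~\ref{p:K} and~\ref{p:product}, the sets $K\times[0,1]^{d-1}$ and $[0,1]^d$ are Lipschitz disjoint. Every bounded subset of $\R^d$ is a Lipschitz image of a subset of $[0,1]^d$, so the second part follows.
\end{proof}

\section{Matching the cells of two regular spaces}\label{s:cells}

A common image need not give a map between the two spaces in either direction. It does, however, relate their small cells. Comparing the measures of corresponding cells is a basic tool in the bilipschitz classification of Cantor sets \cite{CP,FM}, and it was adapted to Lipschitz surjections in \cite{RX,G2}. Part (ii) below is a version for common images.

\begin{lemma}\label{l:match}
Let $(A,\mu_A)$ and $(B,\mu_B)$ be $s$-regular spaces that are not Lipschitz disjoint. Let $(\iA_i)$ and $(\iB_i)$ be grids on them at the same scales $r_i$.
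\begin{enumerate}[(i)]
\item There are Lipschitz maps $f\colon A\to\ell^\infty$, $g\colon B\to\ell^\infty$ and $c>0$ such that for every large $i$ some cells $a\in\iA_i$ and $b\in\iB_i$ satisfy
\begin{equation*}
\iH^s_\infty(f(a)\cap g(b))\ge cr_i^s.
\end{equation*}
\item If $s<1$, then there is $N\in\N$ with the following property. For every $\eta>0$ there is $\lambda\in\R$ such that for every large $i$ we have
\begin{equation*}
\left|\log\frac{\mu_A(U)}{\mu_B(V)}-\lambda\right|\le\eta
\end{equation*}
for some non-empty unions $U$ and $V$ of at most $N$ cells of $\iA_i$ and $\iB_i$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L$-Lipschitz maps $f,g$ into $\ell^\infty$ with $\iH^s(f(A)\cap g(B))>0$. Let $D$ be a constant that works for both grids. By Lemma~\ref{l:Frostman}~(i) there is a non-zero $s$-Frostman measure
\begin{equation*}
\nu=\varphi\,f_*\mu_A=\psi\,g_*\mu_B
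\end{equation*}
on $f(A)\cap g(B)$. Both densities are positive and finite $\nu$-almost everywhere. Fix $C_1$ such that $1/C_1\le\varphi,\psi\le C_1$ on a set of positive $\nu$-measure. Given $\eta>0$, choose a Borel subset $Z$ of this set and $\lambda\in\R$ such that $\nu(Z)>0$ and $|\log(\psi/\varphi)-\lambda|\le\eta/2$ on $Z$. For Borel sets $S\su Z$ we have
\begin{equation}\label{e:dens}
\mu_A(f^{-1}(S))=\int_S\varphi^{-1}\,d\nu,\qquad\mu_B(g^{-1}(S))=\int_S\psi^{-1}\,d\nu.
\end{equation}

Put $E=f^{-1}(Z)$ and $F=g^{-1}(Z)$. Let $G_i$ be the bipartite graph whose vertices are the cells $a\in\iA_i$ heavy for $E$ and the cells $b\in\iB_i$ heavy for $F$, where $a$ and $b$ are joined if $f(a)\cap g(b)\ne\emptyset$.

Each vertex contains a part of $E$ or $F$ of measure at least $r_i^s/(2D)$. By \eqref{e:dens}, both $f_*(\mu_A|_E)$ and $g_*(\mu_B|_F)$ are at most $C_1\nu$. Hence there is $C_2$, independent of $\eta$ and $i$, such that
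\begin{equation}\label{e:few}
\text{a ball of radius $Rr_i$ contains the images of at most $C_2R^s$ vertices of $G_i$.}
\end{equation}

Let $E_i\su A$ and $F_i\su B$ be the unions of the heavy cells, and put $Z_i=Z\cap f(E_i)\cap g(F_i)$. The preimage of $Z\sm f(E_i)$ under $f$ lies in $E\sm E_i$, and similarly for $g$. So \eqref{e:dens} and Lemma~\ref{l:heavy} give
\begin{equation}\label{e:Zi}
\nu(Z\sm Z_i)\le C_1\mu_A(E\sm E_i)+C_1\mu_B(F\sm F_i)\to0.
\end{equation}

(i) Take $\eta=1$. By \eqref{e:few} with $R=2LD$, the degrees in $G_i$ are bounded, so $G_i$ has $O(r_i^{-s})$ edges. The sets $f(a)\cap g(b)$ belonging to the edges cover $Z_i$. By \eqref{e:Zi}, for large $i$ one of them has $\nu$-measure at least a constant times $r_i^s$. As $\nu$ is $s$-Frostman, (i) follows.

(ii) If a component of $G_i$ has $k$ vertices, then their images lie in a ball of radius $kLDr_i$, so $k\le C_2(kLD)^s$. Since $s<1$, this bounds $k$ by a number $N$ independent of $\eta$ and $i$.

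For a component $\iC$, let $U_\iC\su A$ and $V_\iC\su B$ be the unions of its cells, and put $Z_\iC=Z\cap f(U_\iC)\cap g(V_\iC)$. By the definition of the edges,
\begin{equation*}
f(U_\iC)\cap g(V_{\iC'})=\emptyset\qquad\text{if }\iC\ne\iC'.
\end{equation*}
Therefore the sets $Z_\iC$ partition $Z_i$, and a point of $E_i\cap f^{-1}(Z_i)$ lies in $U_\iC$ if and only if it lies in $f^{-1}(Z_\iC)$. It follows that
\begin{align*}
\sum_\iC\mu_A\bigl(U_\iC\sd f^{-1}(Z_\iC)\bigr)&\le\mu_A\bigl(E_i\sd f^{-1}(Z_i)\bigr)\\
&\le\mu_A(E_i\sd E)+C_1\nu(Z\sm Z_i)\to0.
\end{align*}
The same holds for $V_\iC$ and $g$. On the other hand, $\sum_\iC\nu(Z_\iC)\to\nu(Z)>0$. So for large $i$ we can choose a component $\iC$ with $\nu(Z_\iC)>0$ and
\begin{equation*}
\mu_A\bigl(U_\iC\sd f^{-1}(Z_\iC)\bigr)+\mu_B\bigl(V_\iC\sd g^{-1}(Z_\iC)\bigr)=o(\nu(Z_\iC))\qquad(i\to\infty).
\end{equation*}
By \eqref{e:dens}, the numbers $\mu_A(f^{-1}(Z_\iC))$ and $\mu_B(g^{-1}(Z_\iC))$ are at least $\nu(Z_\iC)/C_1$, and the logarithm of their ratio is within $\eta/2$ of $\lambda$. Hence $U=U_\iC$ and $V=V_\iC$ are as required for large $i$.
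\end{proof}

\section{Cantor sets and non-integer dimensions}\label{s:Cantor}

Fix $0<t<1$. Let $\mathbf q=(q_j)$ be a bounded sequence of integers $q_j\ge2$, and put $M_0=1$ and $M_j=q_1\cdots q_j$. Let
\begin{equation*}
X(\mathbf q)=\prod_{j\ge1}\{1,\ldots,q_j\},
\end{equation*}
where two sequences whose longest common initial segment has length $j$ are at distance $M_j^{-1/t}$. The uniform measure gives mass $1/M_j$ to the cylinders of length $j$, so $X(\mathbf q)$ is $t$-regular.

This space is bilipschitz equivalent to a subset of $\R$. Indeed, start from $[0,1]$, and replace each interval of length $M_{j-1}^{-1/t}$ by $q_j$ equally spaced subintervals of length $M_j^{-1/t}$, including the two at its ends. These fill a proportion $q_j^{1-1/t}\le2^{1-1/t}<1$ of it, so the gaps are comparable to its length.

\begin{prop}\label{p:Cantor}
Suppose that $X(\mathbf q)$ and $X(\mathbf q')$ are not Lipschitz disjoint. Let $M(i)$ be the largest $M_j$ not exceeding $2^i$, and define $M'(i)$ from $\mathbf q'$ in the same way. Then $R_i=M'(i)/M(i)$ takes only finitely many values.
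\end{prop}

\begin{proof}
The cylinders of mass $1/M(i)$ and $1/M'(i)$ form grids at the scales $2^{-i/t}$. Let $N$ be given by Lemma~\ref{l:match}~(ii). For every $\eta>0$ there is $\lambda$ such that, for all large $i$,
\begin{equation*}
|\log R_i+\log(k/k')-\lambda|\le\eta\qquad\text{for some } k,k'\in\{1,\ldots,N\}.
\end{equation*}
So the limit points of the bounded sequence $(\log R_i)$ can be covered by $N^2$ intervals of length $2\eta$. As $N$ does not depend on $\eta$, there are at most $N^2$ limit points.

Write $\log R_i=\rho_i+\delta_i$, where $\rho_i$ is a limit point and $\delta_i\to0$. The quotients $R_{i+1}/R_i$ take finitely many values, because $\mathbf q$ and $\mathbf q'$ are bounded. Hence so do the differences $\delta_{i+1}-\delta_i$. They tend to zero, so they are eventually zero. Thus $\delta_i$ is eventually constant, and the constant is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ssc}]
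If $A$ and $B$ are bilipschitz equivalent, then so are the products, and they are not Lipschitz disjoint.

Conversely, suppose that the products are not Lipschitz disjoint. By Proposition~\ref{p:product}, neither are $A$ and $B$. Let them be generated by $q$ and $q'$ similarities, whose ratios are then $q^{-1/t}$ and $(q')^{-1/t}$. The natural codings are bilipschitz maps from $X(q,q,\ldots)$ onto $A$ and from $X(q',q',\ldots)$ onto $B$. By Proposition~\ref{p:Cantor}, some value of $R_i$ occurs infinitely often, so $q^u=(q')^{u'}$ for some $u,u'\in\N$. Grouping the digits into blocks of lengths $u$ and $u'$ shows that both $A$ and $B$ are bilipschitz equivalent to $X(q^u,q^u,\ldots)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for non-integer $s$]
Write $s=t+k$, where $0<t<1$ and $0\le k\le n-1$ is an integer. For $\theta\in[0,1]$, let $\mathbf q^\theta$ be the sequence of $2$'s and $3$'s with
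\begin{equation*}
M_j=2^{j-\lfloor\theta j\rfloor}3^{\lfloor\theta j\rfloor}.
\end{equation*}
The exponent of $3$ in $M(i)$ is
\begin{equation*}
\frac{\theta}{1-\theta+\theta\log_23}\,i+O(1),
\end{equation*}
and the coefficient of $i$ is strictly increasing in $\theta$. So for two different parameters the exponent of $3$ in $R_i$ is unbounded. By Proposition~\ref{p:Cantor}, the spaces $X(\mathbf q^\theta)$ are pairwise Lipschitz disjoint. By Proposition~\ref{p:product}, so are the $s$-regular spaces $X(\mathbf q^\theta)\times[0,1]^k$. These have bilipschitz copies in $\R^{k+1}\su\R^n$.
\end{proof}

\section{Integer dimensions}\label{s:integer}

So far we have one Lipschitz disjoint pair in dimension $1$, namely $K$ and a segment. We obtain continuum many sets by letting each of them resemble $K$ on some long ranges of scales and a segment on the others.

\begin{lemma}\label{l:limit}
Let $A_i,B_i\su[0,1]^2$ be compact sets converging in the Hausdorff metric to Lipschitz disjoint $1$-regular sets $A$ and $B$. If $f_i\colon A_i\to\ell^\infty$ and $g_i\colon B_i\to\ell^\infty$ are $L$-Lipschitz, then
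\begin{equation*}
\iH^1_\infty(f_i(A_i)\cap g_i(B_i))\to0.
\end{equation*}
\end{lemma}

\begin{proof}
Otherwise we may assume that all these contents are at least some $c>0$. Extend $f_i$ and $g_i$ to $L$-Lipschitz maps on $[0,1]^2$. Let $W$ be the disjoint union of two copies of the square. Let $d_i$ be the pseudometric on $W$ obtained by pulling back the metric of $\ell^\infty$, using $f_i$ on the first copy and $g_i$ on the second.

The functions $d_i$ are equicontinuous. They are uniformly bounded, because the two images meet. So we may assume that they converge uniformly to a pseudometric $d$. Let $f$ and $g$ be the natural maps from the two squares to the metric quotient of $(W,d)$. They are $L$-Lipschitz, so the compact set $Z=f(A)\cap g(B)$ has zero length. Cover $Z$ by finitely many open balls, with centres $f(x_k)$ and radii $\rho_k$, such that $\sum_k2\rho_k<c$.

The open balls with centres $f_i(x_k)$ and radii $\rho_k$ cannot cover $f_i(A_i)\cap g_i(B_i)$. So there are $a_i\in A_i$ and $b_i\in B_i$ with $d_i(a_i,b_i)=0$ and $d_i(a_i,x_k)\ge\rho_k$ for all $k$. Along a subsequence, $a_i\to a\in A$ and $b_i\to b\in B$. Then $f(a)=g(b)$ is a point of $Z$ outside the chosen balls, a contradiction.
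\end{proof}

Recall the sequence $((m_j,N_j))$ that defines $K$. For $\Sigma\su\N$, let $\omega_\Sigma$ be the concatenation of finite blocks, where the $i$th block is
\begin{align*}
&(m_1,N_1),\ldots,(m_i,N_i)&&\text{if } i\in\Sigma,\\
&(0,N_1),\ldots,(0,N_i)&&\text{if } i\notin\Sigma.
\end{align*}
By Lemma~\ref{l:regular}, the set $K_\Sigma=K(\omega_\Sigma)$ is $1$-regular. By Lemma~\ref{l:pattern}~(iv), $K_\emptyset$ is a horizontal unit segment, and so is the set $I$ defined by the sequence $((0,N_j))_{j\ge1}$.

\begin{prop}\label{p:family}
If $\Sigma\sd\Sigma'$ is infinite, then $K_\Sigma$ and $K_{\Sigma'}$ are Lipschitz disjoint.
\end{prop}

\begin{proof}
We may assume that $\Sigma\sm\Sigma'$ is infinite. After the first $i-1$ blocks, the squares of both constructions have the same side $r_i=\ell_1\cdots\ell_{i-1}$. Their cells form grids on $K_\Sigma$ and $K_{\Sigma'}$ at the scales $r_i$.

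Rescale one of these squares to $[0,1]^2$. Its cell becomes a set that does not depend on the choice of the square. Call this set $A_i$ for $K_\Sigma$ and $B_i$ for $K_{\Sigma'}$. If $i\in\Sigma\sm\Sigma'$, then the first $i$ steps of the construction of $A_i$ are those of $K$, and the first $i$ steps for $B_i$ are those of $I$. So along these indices $A_i\to K$ and $B_i\to I$ in the Hausdorff metric.

Suppose that $K_\Sigma$ and $K_{\Sigma'}$ are not Lipschitz disjoint. Apply Lemma~\ref{l:match}~(i), and rescale the domains and the range by $1/r_i$. For all large $i$ we obtain maps $f_i\colon A_i\to\ell^\infty$ and $g_i\colon B_i\to\ell^\infty$, with a common Lipschitz constant, such that
\begin{equation*}
\iH^1_\infty(f_i(A_i)\cap g_i(B_i))\ge c>0.
\end{equation*}
By Proposition~\ref{p:K}, $K$ and $I$ are Lipschitz disjoint, so this contradicts Lemma~\ref{l:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for integer $s$]
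Choose continuum many subsets of $\N$, including $\emptyset$, any two of which have infinite symmetric difference. For example, partition $\N$ into infinitely many infinite sets and take all unions of the parts. By Propositions~\ref{p:family} and~\ref{p:product}, the corresponding $s$-regular sets
\begin{equation*}
K_\Sigma\times[0,1]^{s-1}\su\R^{s+1}\su\R^n
\end{equation*}
are pairwise Lipschitz disjoint. The one with $\Sigma=\emptyset$ is a cube.
\end{proof}

\section{Open questions}\label{s:questions}

Theorem~\ref{t:cube} shows that regularity is not enough for a Lipschitz map onto a segment, but we do not have a criterion that decides this for a given $1$-regular set. Is there one, for example in terms of how often the set resembles trees like those of Section~\ref{s:K}?

Theorem~\ref{t:main} produces its own family of sets. Given $0<s<n$ and an arbitrary $s$-regular space $B$, is there always an $s$-regular set in $\R^n$ that is Lipschitz disjoint from $B$? We do not know the answer when $s=1$ and $B$ is the four-corner Cantor set.

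\begin{thebibliography}{99}

\bibitem{BK} R.~Balka and T.~Keleti, \emph{Lipschitz images and dimensions}, Adv. Math. \textbf{446} (2024), 109669.

\bibitem{Ba} D.~Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. \textbf{224} (2020), 1--65.

\bibitem{CS} F.~R.~K.~Chung and P.~D.~Seymour, \emph{Graphs with small bandwidth and cutwidth}, Discrete Math. \textbf{75} (1989), 113--119.

\bibitem{CP} D.~Cooper and T.~Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. \textbf{28} (1988), 203--221.

\bibitem{DS} G.~David and S.~Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem{FM} K.~J.~Falconer and D.~T.~Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

\bibitem{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

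\bibitem{G2} A.~G\'asp\'ar, \emph{Lipschitz surjections between self-similar sets}, arXiv:2608.16471.

\bibitem{G1} A.~G\'asp\'ar, \emph{Solution of Laczkovich's Lipschitz mapping problem}, arXiv:2610.38834.

\bibitem{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{Ho} J.~D.~Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. \textbf{70} (1995), 581--604.

\bibitem{K} T.~Keleti, \emph{A peculiar set in the plane constructed by Vitu\v{s}kin, Ivanov and Melnikov}, Real Anal. Exchange \textbf{20} (1994/95), 291--312.

\bibitem{KMZ} T.~Keleti, A.~M\'ath\'e and O.~Zindulka, \emph{Hausdorff dimension of metric spaces and Lipschitz maps onto cubes}, Int. Math. Res. Not. (2014), 289--302.

\bibitem{Ki} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

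\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MN} M.~Mendel and A.~Naor, \emph{Ultrametric subsets with large Hausdorff dimension}, Invent. Math. \textbf{192} (2013), 1--54.

\bibitem{Pa} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. \textbf{129} (1989), 1--60.

\bibitem{RX} H.-J.~Ruan and J.-C.~Xiao, \emph{From Lipschitz embedding to Lipschitz equivalence between dust-like self-similar sets}, arXiv:2508.07670.

\bibitem{VIM} A.~G.~Vitu\v{s}kin, L.~D.~Ivanov and M.~S.~Melnikov, \emph{Incommensurability of the minimal linear measure with the length of a set}, Dokl. Akad. Nauk SSSR \textbf{151} (1963), 1256--1259.

\end{thebibliography}

\end{document}
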